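\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sn}{\operatorname{sn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}

\title{A Malmquist type theorem for partial difference equations on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that if a multi-affine lattice equation of type Q with constant coefficients has one nondegenerate meromorphic solution $w:\C^n\to\P^1$ such that $\log T(r,w)=o(r)$, then it is M\"obius equivalent to one of the integrable equations Q1--Q4 of Adler, Bobenko and Suris. When the coefficients are small meromorphic functions, the biquadratics of adjacent squares must agree on every edge. The proof rests on analogues of H\"older's theorem and of the second main theorem for solutions of lattice equations. A nondegenerate solution of finite order is constructed for the cross-ratio equation.
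\end{abstract}

\end{frontmatter}

\section{Introduction}

The aim of this paper is to show that the growth of a single meromorphic solution can detect the integrability of a partial difference equation with two independent shifts. We consider the lattice equation
\begin{equation}\label{eq}
Q\big(z;\,w(z),\,w(z+c_1),\,w(z+c_2),\,w(z+c_1+c_2)\big)=0,
\end{equation}
where $z,c_1,c_2\in\C^n$ and $Q(z;x_1,x_2,x_3,x_4)$ has degree one in each $x_s$. We assume that $Q$ is of type Q, which is an open and dense condition on its coefficients. Suppose that \eqref{eq} has a solution $w$ satisfying
\begin{equation}\label{growth}
\lim_{r\to\infty}\frac{\log T(r,w)}{r}=0,
\end{equation}
where $T(r,w)$ is the Nevanlinna characteristic, and that $w$ does not reduce to a solution of an ordinary difference equation in the sense made precise below. For constant coefficients we will prove that \eqref{eq} is then Adler's equation Q4 or one of its degenerations Q1--Q3. This carries the integrability test of Ablowitz, Halburd and Herbst over to lattice equations.

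The main results are stated in Section~\ref{mainsec}. Section~\ref{toolsec} contains the two results on which they depend, a theorem of H\"older type (Theorem~\ref{holder}) and a second main theorem (Theorem~\ref{smt}). After some lemmas on polynomials of type Q in Section~\ref{lemsec}, these two theorems are proved in Sections~\ref{holdersec} and~\ref{smtsec}. The proofs of the main results occupy Sections~\ref{matchsec}--\ref{exsec}.

\section{A Malmquist type theorem for lattice equations}\label{mainsec}

Ablowitz, Halburd and Herbst \cite{AHH} proposed finite-order meromorphic solutions as a substitute for the Painlev\'e property of differential equations. Halburd and Korhonen \cite{HK} proved that one admissible finite-order solution, unless it solves a Riccati equation, reduces $w(z+1)+w(z-1)=R(z,w(z))$ to a list of linear and difference Painlev\'e equations. Korhonen \cite{K} extended the underlying estimates to functions on $\C^n$ of hyper-order less than $2/3$, and showed that such an admissible solution of $w(z+c)=R(z,w(z))$ forces $\deg_wR=1$. The growth condition was relaxed by Cao and Korhonen \cite{CK}, and then to \eqref{growth} by Cao and Xu \cite{CX}, who also studied the deficient values of solutions of the discrete potential KdV equation.

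The equation classified in \cite{K} contains only one shift. Equations with two shifts have been tested for integrability by multidimensional consistency \cite{ABS03,ABS09}, degree growth \cite{TGR}, factorization \cite{HV} and symmetries \cite{LY}. We know of no earlier result in which integrable lattice equations are singled out by a meromorphic solution.

We place $x_1,x_2$ on the bottom edge of a square and $x_3,x_4$ above them. With $\delta_{st}Q=Q_{x_s}Q_{x_t}-QQ_{x_sx_t}$, the bottom, top, left and right edges carry the \textit{biquadratics}
\begin{align*}
h^B(x_1,x_2)&=\delta_{34}Q, & h^T(x_3,x_4)&=\delta_{12}Q,\\
h^L(x_1,x_3)&=\delta_{24}Q, & h^R(x_2,x_4)&=\delta_{13}Q.
\end{align*}
We regard them as forms of bidegree $(2,2)$ on $\P^1\times\P^1$. Such a form is \textit{nondegenerate} if it has no factor depending on one variable only, and $Q$ is of \textit{type Q} if its four biquadratics are nondegenerate \cite{ABS09}.

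Let $\cS(w)$ be the field of meromorphic functions $g$ such that $T(r,g)=o(T(r,w))$ as $r\to\infty$ outside a set of density zero. A solution $w$ of \eqref{eq} is \textit{admissible} if the coefficients of $Q$ lie in $\cS(w)$. We write $w_{i,j}(z)=w(z+ic_1+jc_2)$. The \textit{axis values} $w_{i,0}$ ($i\in\Z$) and $w_{0,j}$ ($j\neq0$) are the free initial data of the lattice equation. We call $w$ \textit{nondegenerate} if they are algebraically independent over $\cS(w)$. This condition takes the place of the exclusion of Riccati solutions in \cite{HK}.

\begin{theorem}\label{match}
Let $Q$ be of type Q with meromorphic coefficients in $\C^n$. If \eqref{eq} has an admissible nondegenerate meromorphic solution satisfying \eqref{growth}, then there are meromorphic functions $\lambda_1,\lambda_2$ such that
\begin{equation}\label{matching}
\begin{split}
h^R(z;x,y)&=\lambda_1(z)\,h^L(z+c_1;x,y),\\
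h^T(z;x,y)&=\lambda_2(z)\,h^B(z+c_2;x,y).
\end{split}
\end{equation}
\end{theorem}

Thus the two squares adjacent to an edge define the same curve on it. For constant coefficients this identifies the equation. The integrable equations of type Q are given by the following polynomials $Q_{\alpha,\beta}$ \cite[Theorem~4]{ABS09}, where $\delta\in\{0,1\}$, $s(\alpha)=\alpha-1/\alpha$, and $\sn$ has modulus $\varkappa$:
\begin{align*}
\text{Q1:}\quad&\alpha(x_1-x_3)(x_2-x_4)-\beta(x_1-x_2)(x_3-x_4)+\delta\alpha\beta(\alpha-\beta),\\
\text{Q2:}\quad&\alpha(x_1-x_3)(x_2-x_4)-\beta(x_1-x_2)(x_3-x_4)\\
&\quad+\alpha\beta(\alpha-\beta)(x_1+x_2+x_3+x_4-\alpha^2+\alpha\beta-\beta^2),\\
\text{Q3:}\quad&s(\alpha)(x_1x_2+x_3x_4)-s(\beta)(x_1x_3+x_2x_4)\\
&\quad-s(\alpha/\beta)(x_1x_4+x_2x_3)-\tfrac{\delta}{4}s(\alpha)s(\beta)s(\alpha/\beta),\\
\text{Q4:}\quad&\sn\alpha\,(x_1x_2+x_3x_4)-\sn\beta\,(x_1x_3+x_2x_4)-\sn(\alpha-\beta)(x_1x_4+x_2x_3)\\
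&\quad+\sn\alpha\,\sn\beta\,\sn(\alpha-\beta)(1+\varkappa^2x_1x_2x_3x_4).
\end{align*}

\begin{theorem}\label{abs}
Let $Q$ be of type Q with constant coefficients. If \eqref{eq} has a nondegenerate meromorphic solution satisfying \eqref{growth}, then there are M\"obius transformations $m_{i,j}$ and parameters $\alpha_i,\beta_j$ such that the substitution $u_{i,j}=m_{i,j}(w_{i,j})$ turns the equations $Q(w_{i,j},w_{i+1,j},w_{i,j+1},w_{i+1,j+1})=0$ into
\[
Q_{\alpha_i,\beta_j}(u_{i,j},u_{i+1,j},u_{i,j+1},u_{i+1,j+1})=0,\qquad i,j\in\Z,
\]
for one of the families Q1--Q4.
\end{theorem}

The nondegeneracy cannot be dropped. For distinct $\alpha,\beta\neq0$ the polynomial
\[
\alpha(x_1-x_3)(x_2-x_4-1)-\beta(x_1-x_2)(x_3-x_4-1)
\]
is of type Q and violates \eqref{matching}, yet every function with periods $c_1$ and $c_2$ solves the corresponding equation. On the other hand, the hypotheses can be satisfied.

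\begin{theorem}\label{example}
Let $n=2$, $c_1=(1,0)$ and $c_2=(0,1)$. For all distinct $\alpha,\beta\neq0$, the cross-ratio equation (Q1 with $\delta=0$) has a nondegenerate meromorphic solution such that $T(r,w)=O(r^2)$.
\end{theorem}

We do not prove the existence of such solutions for the other equations of the list, and we do not treat equations with degenerate biquadratics.

\section{Differential independence and a second main theorem}\label{toolsec}

H\"older's theorem says that the Gamma function satisfies no algebraic differential equation. Its modern extensions \cite{HS} compare the finitely many poles of a hypothetical relation with an infinite orbit of singular points of the difference equation. The same idea applies to a lattice equation for which \eqref{matching} fails, and no growth condition is needed.

\begin{theorem}\label{holder}
Let $L$ be a field of characteristic zero with two automorphisms $\sigma_1,\sigma_2$ and a derivation $\partial$, all commuting. Let $k\subset L$ be a subfield which is stable under $\sigma_1^{\pm1},\sigma_2^{\pm1},\partial$ and contains $\ker\partial$. Let $Q$ be of type Q over $k$, and suppose that $h^R$ is not proportional to $\sigma_1h^L$, or that $h^T$ is not proportional to $\sigma_2h^B$. Let $w\in L$, put $w_{i,j}=\sigma_1^i\sigma_2^jw$, and suppose that $Q(w_{0,0},w_{1,0},w_{0,1},w_{1,1})=0$. If the axis values are algebraically independent over $k$, then they are differentially independent over $k$.
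\end{theorem}

The second result is most easily stated in terms of valuations, following the treatment of Nevanlinna theory in \cite{G,BDHS}. We refer to \cite{NW} for the standard facts on meromorphic functions in $\C^n$.

Let $Q$ be of type Q, and let $w$ be an admissible nondegenerate solution of \eqref{eq} satisfying \eqref{growth}. Let $\sigma_1,\sigma_2$ be the shifts by $c_1,c_2$, and let $\partial$ be a constant vector field on $\C^n$. Denote by $k_0$ the field generated over $\mathbb Q$ by the coefficients of $Q$ and all their shifts and $\partial$-derivatives. Denote by $K$ the field generated over $k_0$ by all $\partial^lw_{i,j}$. Both fields are countable. For a real valuation $\nu$ we put $\nu^\pm(f)=\max(0,\pm\nu(f))$.

\begin{lemma}\label{measure}
Let $A\subset[1,\infty)$ have positive upper density. There are $r_m\in A$, $r_m\to\infty$, and a finite measure $\mu$ on the set of real valuations of $K$ that are trivial on $k_0$, with the following properties.
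\begin{enumerate}
\item[(a)] For $f\in K^*$ we have $\int\nu^+(f)\,d\mu=\int\nu^-(f)\,d\mu=\lim T(r_m,f)/T(r_m,w)<\infty$.
\item[(b)] For almost every $\nu$, the valuation ring of $\nu$ is stable under $\partial$.
\item[(c)] The integral of a function built from finitely many $\nu(f)$ by sums, differences, maxima and minima is unchanged when $\sigma_1$ or $\sigma_2$ is applied to all the $f$.
\end{enumerate}
\end{lemma}

A vector, matrix or form is \textit{normalized} at $\nu$ if the least valuation of its entries is zero. When a form is evaluated at points of $\P^1$, we write $\nu[\,\cdot\,]$ for the valuation of the result, computed after normalizing the form and the homogeneous coordinates of the points. If a variable is left free, $\nu[\,\cdot\,]$ is the least valuation of the resulting coefficients.

Let $\Pi\subset\Z^2$ be a half-plane bounded by a row or a column, and let $K_\Pi=k_0(w_{i,j}:(i,j)\in\Pi)$. If $\nu$ is nontrivial on $K_\Pi$, we define
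\[
d(y,\Pi)=\sup_G\frac{\nu[G(y)]}{\deg G},
\]
where $G$ runs over the binary forms of positive degree over $K_\Pi$. If $\nu$ is trivial on $K_\Pi$, we put $d(y,\Pi)=0$. Thus $d(y,\Pi)$ is a proximity function of $y$ with respect to all targets algebraic over $K_\Pi$. These targets are not small functions.

\begin{theorem}\label{smt}
Suppose that the axis values are differentially independent over $k_0$. If $y$ is the value $w_{i,j}$ at a point outside $\Pi$ and adjacent to it, then
\[
\int d(y,\Pi)\,d\mu\leq2.
\]
\end{theorem}

The proof uses the construction of jet differentials due to Demailly \cite{D}, in the algebraic form found by Cadorel \cite{C}.

\section{Lemmas on polynomials of type Q}\label{lemsec}

Let $Q$ be of type Q over a field $k$ of characteristic zero. Fixing two variables of $Q$ leaves a bilinear form in the other two. When the fixed variables span an edge, the determinant of this form is, up to sign, the biquadratic of that edge. The role of the zeros of the biquadratics as singularities is explained in \cite{ABS09,A}.

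\begin{lemma}\label{finite}
(a) For any two of the variables, the map sending their values to the remaining bilinear form is a finite morphism $\P^1\times\P^1\to\P^3$. In particular, this form is never zero.

(b) Either all four biquadratics are squarefree, or all four are constant multiples of squares of irreducible forms.
\end{lemma}

\begin{proof}
Suppose that $Q$ vanishes identically for $x_s=p$, $x_t=q$. Choose an edge at $x_s$ which does not contain $x_t$. For $x_s=p$, the bilinear form of this edge has $q$ in its kernel, whatever the value at the other end. So its biquadratic vanishes on $x_s=p$, which is excluded. The map in (a) is therefore a morphism, and it is finite because the pullback of $\cO(1)$ is ample.

Two adjacent biquadratics have the same discriminant, as a quartic in their common variable \cite[Lemma~1]{ABS09}. A nondegenerate biquadratic has zero discriminant exactly when it is a multiple of a square. This proves (b).
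\end{proof}

We call a point of $\P^1\times\P^1$ over an extension of $\bar k$ \textit{constant} if it is defined over $\bar k$, and \textit{generic} if its coordinates are algebraically independent over $k$.

\begin{lemma}\label{step}
Let $Q(b,b^*,a,a^*)=0$. Suppose that $(b,a)$ is not constant, that $h^L(b,a)\neq0$, and that $b^*$ is transcendental over $k(b,a)$. Then $(b^*,a^*)$ is generic, and no nondegenerate biquadratic over $k$ vanishes at $(a,a^*)$. The same holds with left and right interchanged.
\end{lemma}

\begin{proof}
The curve $Q(b,\cdot,a,\cdot)=0$ is the graph of a M\"obius transformation, and $(b^*,a^*)$ is a generic point of it over $\bar k(b,a)$. So $a^*$ is transcendental over $k(b,a)$, which gives the second assertion. If $(b^*,a^*)$ satisfied a relation over $k$, the graph would be defined over $\bar k$. Then $(b,a)$ would be constant by Lemma~\ref{finite}(a).
\end{proof}

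Now let $w_{i,j}$ be a solution whose axis values are algebraically independent over $k$, where $k$ is stable under the shifts. By shifting, the values on the union of any row and any column are independent. Hence each square can be solved for each of its vertices. It follows that the field of a rectangle is freely generated by any one of its rows together with any one of its columns.

We denote three consecutive rows, from the bottom up, by $b_i$, $a_i$ and $y_i$. We write $Q_i,h_i^B,h_i^T,h_i^L,h_i^R$ for the polynomials of the square $(b_i,b_{i+1},a_i,a_{i+1})$, and $H_i=\sigma_2h_i^B$ for the bottom biquadratic of the square above it. Then
\begin{equation}\label{riccati}
y_{i+1}=M_iy_i,\qquad\det M_i=\pm H_i(a_i,a_{i+1}),
\end{equation}
where $M_i$ is a matrix bilinear in the homogeneous coordinates of $a_i$ and $a_{i+1}$. By Lemma~\ref{finite}(a), $M_i$ is normalized at a valuation trivial on $k$ whenever $a_i$ and $a_{i+1}$ are. In the same way, every $a_i$ is a M\"obius function of $x=a_0$ over the field of the $b_i$.

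\begin{lemma}\label{point}
Assume the hypotheses of Theorem~\ref{holder}. Let $B$ be an algebraically closed field containing $k$ and all $b_i$, over which $x$ is transcendental. Then there is $p\in B$ such that, at $x=p$, the matrix $M_0$ has rank one and all the other $M_i$ are invertible.
\end{lemma}

\begin{proof}
Let $\bar a_i$ be the value of $a_i$ at $x=p$. It is enough to find $p$, algebraic over $k(b_0,b_1)$, such that
\begin{equation}\label{three}
H_0(\bar a_0,\bar a_1)=0,\qquad h_1^L(b_1,\bar a_1)\neq0,\qquad h_{-1}^R(b_0,\bar a_0)\neq0.
\end{equation}
Indeed, the $b_i$ are algebraically independent, so Lemma~\ref{step}, applied repeatedly in both directions, then gives $H_i(\bar a_i,\bar a_{i+1})\neq0$ for $i\neq0$.

Suppose first that $H_0$ is not proportional to $h_0^T$. By Lemma~\ref{finite}(b), $H_0$ has a component $\Gamma$ which is not a component of $h_0^T$. Choose $p$ with $(\bar a_0,\bar a_1)\in\Gamma$. This point is not constant, since otherwise $Q_0=0$ would be a nontrivial relation between $b_0$ and $b_1$ over $\bar k$. Hence $\bar a_0$ and $\bar a_1$ are both transcendental over $k$, and $h_0^T(\bar a_0,\bar a_1)\neq0$. So $b_0$ and $b_1$ are related by a M\"obius transformation over the field $\bar k(\bar a_0,\bar a_1)$, which has transcendence degree one. Both are therefore transcendental over this field. Thus $(b_0,\bar a_0)$ and $(b_1,\bar a_1)$ are generic, and \eqref{three} holds.

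Suppose next that $H_0$ is proportional to $h_0^T$. Then $h_0^R$ has a component $\Gamma$ which is not a component of $h_1^L$. Choose $p$ with $(b_1,\bar a_1)\in\Gamma$. Then $\bar a_1$ is transcendental over $k$, and $h_1^L(b_1,\bar a_1)\neq0$. The form $Q_0(x_1,b_1,x_3,\bar a_1)$ is the product of a linear form in $x_1$ and one in $x_3$, both algebraic over $k(b_1)$. The first does not vanish at $b_0$, so the second vanishes at $\bar a_0$. Hence $Q_0(\cdot,b_1,\bar a_0,\bar a_1)\equiv0$, and so $h_0^T(\bar a_0,\bar a_1)=0$. Thus $\bar a_0$ is transcendental over $k$ and algebraic over $k(b_1)$. So $(b_0,\bar a_0)$ is generic, and \eqref{three} holds again.

In both cases $p=\bar a_0$ is transcendental over $k$, hence finite.
\end{proof}

\section{Proof of Theorem \ref{holder}}\label{holdersec}

We extend $\sigma=\sigma_1$ and $\partial$ to an algebraic closure of $L$, and write $f'=\partial f$. Let $E$ be the differential field generated over $k$ by the rows $j\leq0$. It is enough to prove that $w_{0,1}$ is differentially transcendental over $E$. For the hypotheses are invariant under shifts and under interchanging the two directions. Each value is then differentially transcendental over the rows below it, and also over the columns to its left. So the bottom row and the left column of a rectangle are differentially independent, and the same follows for any other free generators of its field.

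\begin{lemma}\label{val}
Let $B$, $x$ and $p$ be as in Lemma~\ref{point}, with $\sigma B=B$. Let $X$ be a normal variety over $B$ whose function field $F$ contains $x$ and satisfies $\sigma F=F$. Suppose that $\sigma$ induces a semilinear automorphism of $X$, and that $x:X\to\P^1$ is a morphism. Then the fibre over $p$ is nonempty. Let $\Delta$ be one of its components, with valuation $v$ and valuation ring $\cO_v$.
\begin{enumerate}
\item[(a)] $\Delta$ belongs to no finite $\sigma$-invariant set of prime divisors, and $\pi=x-p$ is a uniformizer of $v$.
\item[(b)] If $g\in F^*$, then $v(\sigma^ig)=0$ for all large $|i|$.
\item[(c)] For $I\geq1$ we have $y_I=Sy_{-I}$, where the matrix $S$ has entries in $\cO_v$ and its reduction $\bar S$ has rank one. The number $s=v(\det S)\geq1$ is independent of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The translates of $p$ under $\sigma$ are distinct, since each of them makes a different $M_i$ singular. The points of $\P^1$ whose fibre is empty or has a multiple component form a finite invariant set, so $p$ is not among them. The translates of $\Delta$ lie over distinct points. This gives (a) and (b). For (c), take $S=M_{I-1}\cdots M_{-I}$.
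\end{proof}

For a polynomial or rational function $R$ over $F$, we write $R^{[i]}$ for the result of applying $\sigma^i$ to its coefficients. By (b), the coefficients of $R^{[i]}$ lie in $\cO_v$ for large $|i|$. Applying (b) also to a B\'ezout identity, we see that polynomials in one variable without a common zero keep this property after shifting by a large $|i|$ and reducing.

\subsection*{Case 1: $w_{0,1}$ is algebraic over $E$}

Fix $\ell$, and let $B_j$ be the algebraic closure of the field generated over $k$ by the derivatives of order at most $\ell$ of the values in rows $j$ and below. By shifting and differentiating the relation satisfied by $w_{0,1}$, we may choose $\ell$ so large that rows $1$ and $2$ lie in $B_0$.

Not all rows lie in $B_0$. To see this, let the left Noetherian skew ring $L[\sigma_1^{\pm1},\sigma_2^{-1}]$ act on $\Omega_{L/k}$. If all rows lay in $B_0$, every $dw_{i,j}$ would lie in the module generated by $dw,\ldots,dw^{(\ell)}$. But the spans of the sets $\{dw_{i,j}:j\leq J\}$, $J=0,1,\ldots$, form a strictly increasing chain of submodules.

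Let $m\geq2$ be the largest integer such that all rows $j\leq m$ lie in $B_0$. Take the rows $m-1$, $m$, $m+1$ as $b_i$, $a_i$, $y_i$, and put $B=B_{-1}$ and $y=y_0$. Then $B$ contains all rows $j\leq m-1$, in particular rows $0$ and $1$. Moreover $x\in B_0\setminus B$ and $y\in B_1\setminus B_0$.

Let $u_1,\ldots,u_{2\ell}$ be the elements $w_{0,0}',\ldots,w_{0,0}^{(\ell)},w_{0,1}',\ldots,w_{0,1}^{(\ell)}$ in this order. Differentiating the equation gives
\[
\sigma u_l=\rho_lu_l+\beta_l,\qquad\rho_l\in B^*,\quad\beta_l\in B[u_1,\ldots,u_{l-1}].
\]
The fields $B_0$ and $B_1$ are the algebraic closures of $B(u_1,\ldots,u_\ell)$ and $B(u_1,\ldots,u_{2\ell})$. Let $l>\ell$ be the least index such that $y$ is algebraic over $B(u_1,\ldots,u_l)$. Put $\mathcal A=B[u_1,\ldots,u_{l-1}]$ and $F=B(u_1,\ldots,u_{l-1},x)$. Then $\sigma\mathcal A=\mathcal A$, both $y$ and $u_l$ are transcendental over $F$, and $u_l$ is algebraic over $F(y)$.

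We claim that some $R(y)\in F(y)\setminus F$ satisfies
\begin{equation}\label{affine}
\sigma(R(y))=\lambda R(y)+\beta,\qquad\lambda\in B^*,\quad\beta\in\mathcal A.
\end{equation}
The mean $\bar u$ of the conjugates of $u_l$ over $F(y)$ satisfies the same equation as $u_l$. If $\bar u\notin F$, we are done. Otherwise $u_l-\bar u$ is transcendental over $F$ and is multiplied by $\rho_l$ under $\sigma$. Some coefficient of its minimal polynomial over $F(y)$ lies outside $F$, and this coefficient satisfies \eqref{affine} with $\beta=0$.

Apply Lemma~\ref{val} to the normalization $X$ of the closure of the graph of $x$ in $\operatorname{Spec}\mathcal A\times\P^1$. Then $\mathcal A\subset\cO_v$, and iterating \eqref{affine} gives
\[
R^{[I]}\circ S=\lambda_IR^{[-I]}+\beta_I,\qquad\lambda_I\in B^*,\quad\beta_I\in\cO_v.
\]
For large $I$, the reductions of $R^{[\pm I]}$ have the same degree as $R$. The right side therefore has nonconstant reduction. The left side has constant reduction, because $\bar S$ has rank one. So Case 1 does not occur.

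\subsection*{Case 2: $w_{0,1}$ is transcendental but differentially algebraic over $E$}

Take rows $0,1,2$ as $b_i,a_i,y_i$, and let $B=\bar E$. Let $F$ be the differential field generated by $x$ over $B$, and let $t\geq1$ be its transcendence degree. By shifting, $y=y_0$ has order $t$ over $F$. M\"obius transformations over $B$ act on the space $J^t$ of $t$-jets of $\P^1$ by prolongation. So Lemma~\ref{val} applies to the normalization $X$ of the closure of $(x,x',\ldots,x^{(t)})$ in $J^t$. The prime divisors whose local rings are not stable under $\partial$ form a finite invariant set. Hence $\partial\cO_v\subset\cO_v$.

Let $I$ be large. Replacing $y_I$ by $1/y_I$ if necessary, we may assume that the image of $\bar S$ is a finite point. One entry of the bottom row of $S$ is then a unit, and so
\begin{equation}\label{contract}
y_I=u+\pi^s\varphi,
\end{equation}
where $u\in\cO_v$ and $\varphi$ is the image of $y_{-I}$ under a matrix in $GL_2(\cO_v)$. Let $\tilde v$ be any extension of the Gauss valuation over $v$ in the variables $y_{-I},\ldots,y_{-I}^{(t-1)}$. Each $y^{(l)}$ is algebraic over $F(y,\ldots,y^{(t-1)})$. By Lemma~\ref{val}(b), the derivatives of $y_{-I}$ of order less than $s+t$ are therefore $\tilde v$-integral for large $I$. The same holds for $\varphi$, and the residues of $\varphi,\ldots,\varphi^{(t-1)}$ are algebraically independent over the residue field of $v$.

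\textit{Step 1. We have $v(\pi')>0$.} The $t+1$ elements $y,y^{(s)},\ldots,y^{(s+t-1)}$ satisfy a relation $G(Y,Z_0,\ldots,Z_{t-1})=0$ over $F$. We may assume that the coefficients of $G$, as a polynomial in the $Z_l$, have no common zero in $Y$. (If $y_I$ was inverted, we use the corresponding relation for $1/y$.) Suppose that $\pi'$ is a unit. By \eqref{contract} and the Leibniz rule, for $0\leq l<t$ the residue of $y_I^{(s+l)}$ is that of
\[
\frac{(s+l)!}{l!}\,(\pi')^s\varphi^{(l)}
\]
plus an affine function of the residues of $\varphi,\ldots,\varphi^{(l-1)}$. These $t$ residues are algebraically independent, while $y_I$ has the same residue $\bar u$ as $u$. So the reduction of $G^{[I]}$ vanishes identically on $Y=\bar u$. This is impossible for large $I$.

\textit{Step 2. We have $t=1$.} By Step 1, $\Delta$ is mapped to the point $(p,p')$ of $J^1$. If $t\geq2$, then $X\to J^1$ is dominant, and the divisors that it contracts to points form a finite invariant set. This contradicts Lemma~\ref{val}(a).

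\textit{Step 3. The element $x'$ is integral over $B[x]$, and $(1/x)'$ is integral over $B[1/x]$.} By shifting, it is enough to prove this for $y$ over $F$. Let $P(y,y')=0$ be the irreducible relation, and let $A(y)$ be its leading coefficient in $y'$. Let $\mathcal Y_0\subset\P^1(\bar F)$ consist of the zeros of $A$, together with $\infty$ if the corresponding leading coefficient for $1/y$ vanishes at $0$. These are the points over which the curve $P=0$ has a branch going to infinity in $J^1$. So, if $\mathcal Y_i$ is the set attached to $y_i$, we have $S\mathcal Y_{-I}=\mathcal Y_I$.

By \eqref{contract}, $y_I'$ is integral for every choice of $\tilde v$. Hence the coefficients of $P^{[I]}(y_I,\cdot)/A^{[I]}(y_I)$ are integral. One of the coefficients of $P^{[I]}(y_I,\cdot)$ is a unit, so $A^{[I]}(y_I)$ is a unit. After extending $v$ to $\bar F$, it follows that no point of $\mathcal Y_I$ reduces to the image of $\bar S$. Interchanging $I$ and $-I$, we find that no point of $\mathcal Y_{-I}$ reduces to the kernel of $\bar S$. But $S$ sends each point that does not reduce to the kernel to a point that reduces to the image. So $\mathcal Y_0$ is empty, as required.

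\textit{Step 4.} Step 1 applies to every component of the fibre over $p$. By translation, for each finite translate $p_i$ of $p$, all branches of $x'$ over $x=p_i$ take the value $p_i'$. There are infinitely many $p_i$, so the minimal polynomial of $x'$ over $B(x)$ has degree one; otherwise its discriminant would have infinitely many zeros. By Step 3, $x'$ is a polynomial in $x$ of degree at most two. The $p_i\in B$ solve this Riccati equation. The cross-ratio of $x$ and three of them is therefore annihilated by $\partial$. It is then algebraic over $\ker\partial\subset k$, and so $x\in B$. This contradiction completes the proof. \qed

\section{Proof of Theorem \ref{smt}}\label{smtsec}

\begin{proof}[Proof of Lemma \ref{measure}]
Write $T(r)=T(r,w)$. A nondegenerate solution is not rational, so $\log r=o(T(r))$. Let $T_F$ be the Cartan characteristic of a tuple $F$ of meromorphic functions. Its expression as an integrated area gives
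\[
T_{F(\cdot+c)}(r)\leq(1+o(1))T_F(r+|c|)+O(1).
\]
If $\log T_F(r)=o(r)$, then
\[
\int_1^R\log\frac{1+T_F(r+|c|)}{1+T_F(r)}\,dr=o(R),
\]
and so the ratio under the logarithm tends to $1$ outside a set of density zero (compare \cite{ZK,CX}). We combine these facts with the lemma on the logarithmic derivative \cite{V}. It follows that $\cS(w)$ is stable under shifts and partial derivatives. It also follows that, for $f\in K^*$, $g\in k_0$ and a tuple $F$ from $K$,
\begin{gather*}
T(r,f)=O(T(r)),\qquad m(r,\partial f/f)=o(T(r)),\\
T(r,g)=o(T(r)),\qquad T_{\sigma_eF}(r)-T_F(r)=o(T(r))\quad(e=1,2)
\end{gather*}
outside a set of density zero. There are countably many conditions, so we can choose $r_m\in A$ along which all of them hold.

Define a measure $\mu_r$ on $\mathbb R^{K^*}$ as the sum of two parts. For each irreducible hypersurface $Z\subset\C^n$, the first part gives the point $(\operatorname{ord}_Zf)_f$ a mass equal to the integrated counting function of $Z$ from $1$ to $r$. The second part is the image of the invariant probability measure on $|z|=r$ under $z\mapsto(-\log|f(z)|)_f$. Denote a point of $\mathbb R^{K^*}$ by $\nu$. By Jensen's formula, the $\mu_r$-integrals of $\nu^\pm(f)$ are $T(r,f)+O(1)$, and that of $-\min_a\nu(f_a)$ is $T_F(r)+O(1)$, where $F=(f_a)$.

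Choose weights $\varepsilon_f>0$ so small that $\|\nu\|=\sum\varepsilon_f|\nu(f)|$ satisfies $\int\|\nu\|\,d\mu_{r_m}\leq T(r_m)$ for all $m$. Push $\|\nu\|\,d\mu_{r_m}/T(r_m)$ forward by $\nu\mapsto\nu/\|\nu\|$ to the set $\|\nu\|\leq1$, which is compact in the product topology. After passing to a subsequence, these measures have a weak limit $\mu$. For each continuous, positively homogeneous function $\tau$ of finitely many coordinates,
\[
\int\tau\,d\mu=\lim\frac{1}{T(r_m)}\int\tau\,d\mu_{r_m}.
\]
This gives (a). It also gives (c), since each function in (c) is a difference of two functions of the form $\min_a\nu(f_a)$.

We have $\nu(fg)=\nu(f)+\nu(g)$ almost everywhere. The positive part of $\min(\nu(f),\nu(g))-\nu(f+g)$ has $\mu_r$-integral at most $\log2$, and that of $-2\nu^-(f)-\nu(\partial f)$ has $\mu_r$-integral at most $m(r,\partial f/f)$. Both therefore vanish $\mu$-almost everywhere, as does $\nu(g)$ for $g\in k_0^*$. Hence almost every $\nu$ is a valuation, trivial on $k_0$, which satisfies (b).
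\end{proof}

The next lemma is Vojta's inequality for the canonical class, in the differentially independent case. It is essentially a consequence of \cite{D}. We include a proof, modelled on \cite{C}, because our coefficients are not constant.

\begin{lemma}\label{vojta}
Let $x_1,\ldots,x_N\in K$ be differentially independent over $k_0$, and let $\mathcal F\subset k_0(x_1,\ldots,x_N)$ be a finite set containing them. Then
\[
\int\min\Big(\nu\big(\det(\partial f_a/\partial x_b)\big)+2\sum_{a=1}^N\nu^-(f_a)\Big)\,d\mu\geq0,
\]
where the minimum is over the $(f_1,\ldots,f_N)\in\mathcal F^N$ with nonzero Jacobian.
\end{lemma}

\begin{proof}
Let $X$ be a smooth projective model of $k_0(x_1,\ldots,x_N)$ on which each $f\in\mathcal F$ is a morphism to $\P^1$. For a divisor $D$, let $\lambda_D(\nu)$ be the valuation of a local equation of $D$ at the centre of $\nu$, and put $\deg D=\int\lambda_D\,d\mu$. This is finite, as $D$ is a difference of very ample divisors. Let $K_X$ be the divisor of $dx_1\wedge\cdots\wedge dx_N$. After inverting those $f_a$ which have negative valuation, the form $df_1\wedge\cdots\wedge df_N$ is regular at the centre of $\nu$. So the integrand is at least $-\lambda_{K_X}$, and it suffices to prove that $\deg K_X\leq0$.

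Let $\mathcal E$ be the sheaf of subgroups of $K$ spanned over $\cO_X$ by the products $\partial^{l_1}g_1\cdots\partial^{l_q}g_q$, where the $g_a$ are regular, $1\leq l_a\leq\ell$ and $\sum l_a\leq m$. By Lemma~\ref{measure}(b), $\nu\geq0$ on its stalk at the centre of $\nu$. By differential independence, $\mathcal E$ is locally free, with a basis of monomials in the derivatives of \'etale coordinates. The chain rule shows that it has a filtration with quotients $\bigotimes_{l=1}^\ell\operatorname{Sym}^{e_l}\Omega_X$, where $\sum le_l\leq m$. (Order the $e$ by $e_\ell$ first, then by $e_{\ell-1}$, and so on. Derivatives of coefficients in $k_0$ contribute only lower terms.)

Pull back to a smooth projective birational model on which the pullback of $\Omega_X$ has a full flag, with quotients $L_1,\ldots,L_N$. Then $\sum L_j=K_X$. Fix a very ample $A$ on this model and a rational $\varepsilon>0$. Put
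\[
\gamma=\frac{1+1/2+\cdots+1/\ell}{N\ell+1},
\]
and choose integers $\theta\sim\gamma m$, as $m\to\infty$, with $\varepsilon\theta\in\Z$. The bundle $\mathcal E\otimes\cO(\varepsilon\theta A-\theta K_X)$ has a filtration whose quotients are the line bundles
\begin{equation}\label{quot}
\sum_{j=1}^N(d_j-\theta)L_j+\varepsilon\theta A,\qquad d_j=\sum_{l=1}^\ell e_{j,l},
\end{equation}
indexed by the integers $e_{j,l}\geq0$ with $\sum le_{j,l}\leq m$. Since $h^0-h^1$ is superadditive in exact sequences, the bundle has a nonzero section as soon as the mean of $h^0-h^1$ over \eqref{quot} is positive.

There are $\eta,c,C>0$, independent of $\ell$, with the following properties for large $\theta$. If $|d_j-\theta|\leq\eta\theta$ for all $j$, then \eqref{quot} is the sum of $\lfloor\varepsilon\theta/2\rfloor A$ and a globally generated divisor, so that $h^1=0$ and $h^0\geq c\theta^N$. In all cases $h^1\leq C(\theta+\sum d_j)^N$; this standard bound follows by induction on the dimension, adding and removing smooth very ample divisors one at a time.

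As $m\to\infty$, the point $t_{j,l}=le_{j,l}/m$ becomes uniformly distributed in the standard simplex of dimension $N\ell$. So $d_j/\theta$ is distributed in the limit as $Z_j=\gamma^{-1}\sum_lt_{j,l}/l$. The $t_{j,l}$ are negatively correlated, they have mean $1/(N\ell+1)$, and their $q$th moments are at most $q!/(N\ell+1)^q$. Hence $Z_j$ has mean $1$, its $q$th moment is at most $q!$, and its variance is $O((\log\ell)^{-2})$. By the inequalities of Chebyshev and Cauchy--Schwarz, the mean of $\theta^{-N}(h^0-h^1)$ is at least $c/2$ when first $\ell$ and then $m$ are large.

A nonzero section is an element $P\in K^*$ with $\nu(P)\geq\theta\lambda_{K_X}-\varepsilon\theta\lambda_A$ almost everywhere. Since $\int\nu(P)\,d\mu=0$, we obtain $\deg K_X\leq\varepsilon\deg A$. Letting $\varepsilon\to0$ proves the lemma.
\end{proof}

We can now prove Theorem~\ref{smt}. By symmetry we may assume that $\Pi=\{i\leq0\}$ and $y=w_{1,j}$. For $f\in K_\Pi(y)$, let $f_y$ be the derivative with respect to $y$ over $K_\Pi$. For a finite set $\mathcal G\subset K_\Pi(y)\setminus K_\Pi$ containing $y$, put
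\[
\Phi_{\mathcal G}=\min_{f\in\mathcal G}\big(\nu(f_y)+2\nu^-(f)\big).
\]
The set $\mathcal G$ lies in the field of a rectangle whose last column is $i=1$ and which contains $y$. Let $x_1,\ldots,x_N$ be free generators for the part $i\leq0$ of this rectangle, chosen among its values. Extend the rectangle to the column $i=W$. The new columns add the free generators $y,\sigma_1y,\ldots,\sigma_1^{W-1}y$.

Apply Lemma~\ref{vojta} to the $x_a$ together with the sets $\mathcal G,\sigma_1\mathcal G,\ldots,\sigma_1^{W-1}\mathcal G$. If we select all the $x_a$ and one function from each of these sets, the Jacobian matrix is triangular. By Lemma~\ref{measure}(a) and (c), we get $2N+W\int\Phi_{\mathcal G}\,d\mu\geq0$. Letting $W\to\infty$ gives $\int\Phi_{\mathcal G}\,d\mu\geq0$. Since $\int\nu^-(y)\,d\mu=1$, the theorem will follow by monotone convergence from
\begin{equation}\label{inf}
\inf_{\mathcal G}\Phi_{\mathcal G}\leq2\nu^-(y)-d(y,\Pi).
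\end{equation}

If $d(y,\Pi)=0$, take $f=y$. Otherwise $\nu$ is nontrivial on $K_\Pi$. Replacing $y$ by $1/y$ changes both sides of \eqref{inf} by the same amount, so we may assume that $\nu(y)\geq0$. Let $g$ be a normalized polynomial over $K_\Pi$ of degree at most $e$ with $\nu(g(y))>0$. Its Taylor coefficients at $y$ form a normalized vector, so $g^{(l)}(y)$ is a unit for some $l\leq e$. Hence one of $f=g(y),\ldots,g^{(l-1)}(y)$ satisfies $\nu(f_y/f)\leq-\nu(g(y))/e$.

We can choose $q\geq1$ and $a\in K_\Pi^*$ so that $\tilde f=af^q$ has arbitrarily small $|\nu(\tilde f)|$. Since
\[
\nu(\tilde f_y)+2\nu^-(\tilde f)=\nu(f_y/f)+|\nu(\tilde f)|,
\]
the inequality \eqref{inf} follows. \qed

\section{Proof of Theorem \ref{match}}\label{matchsec}

We first choose the derivation. Let $\mathcal K\subset\cS(w)$ be the field generated over $\C(z)$ by the coefficients of $Q$ and all their shifts and partial derivatives.

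\begin{lemma}\label{direction}
There is $\xi\in\C^n$ with the following property. If $\mathcal C$ is the field of meromorphic functions annihilated by $\partial=\sum\xi_l\,\partial/\partial z_l$, then the axis values are algebraically independent over $\mathcal{KC}$.
\end{lemma}

\begin{proof}
The field $\mathcal K$ is the fraction field of a $\C$-algebra with a countable basis $\{e_a\}$. Let $m_b$ run over the monomials in the axis values. The Wronskian with respect to $\partial$ of finitely many of the $e_am_b$ is a polynomial in $\xi$. Choose $\xi$ so that each of these countably many Wronskians which is nonzero for some $\xi$ is nonzero for the chosen one.

If the assertion fails, there are finitely many $e_a$, independent over $\mathcal C$, and finitely many $m_b$, such that the products $e_am_b$ are dependent over $\mathcal C$. The Wronskian of the products then vanishes for all $\xi$, while that of the $e_a$ does not. Fix a general point $z_0$, and regard $\xi$ as a variable. The power series $(e_am_b)(z_0+t\xi)$ in $t$ are linearly dependent over $\C(\xi)$, and the series $e_a(z_0+t\xi)$ are not. The coefficient of $t^l$ is homogeneous of degree $l$ in $\xi$. So the relation can be chosen with coefficients $c_{a,b}(\xi)$ which are homogeneous polynomials of one degree. Putting $t\xi=z-z_0$ gives
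\[
\sum_b\Big(\sum_ac_{a,b}(z-z_0)e_a(z)\Big)m_b(z)=0,
\]
where the inner sums lie in $\mathcal K$ and are not all zero. This contradicts the nondegeneracy of $w$.
\end{proof}

Suppose that \eqref{matching} fails. By Lemma~\ref{direction} and Theorem~\ref{holder}, applied with $k=\mathcal{KC}$, the axis values are differentially independent over $k_0$. By symmetry we may assume that the second relation in \eqref{matching} fails. In the notation of Section~\ref{lemsec}, put
\[
g_i=\frac{H_i(a_i,a_{i+1})}{h_i^T(a_i,a_{i+1})}.
\]
The function $g_0$ is not in $\cS(w)$, since otherwise $H_0-g_0h_0^T$ would be a nontrivial relation between $a_0$ and $a_1$. So $T(r,g_0)\geq\eta T(r,w)$ on a set $A$ of positive upper density, for some $\eta>0$. For the measure given by Lemma~\ref{measure} we then have
\begin{equation}\label{mass}
\int\nu^+(g_i)\,d\mu\geq\eta,\qquad i\in\Z.
\end{equation}

We need an elementary observation. Let $\beta$ be a nondegenerate bilinear form over $K_\Pi$, normalized at $\nu$, and let $\beta(y,y^*)=0$. Then
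\begin{equation}\label{bilinear}
\begin{gathered}
\nu[\beta(y,\cdot)]+\nu[\beta(\cdot,y^*)]=\nu(\det\beta),\\
d(y,\Pi)\geq\nu[\beta(y,\cdot)],\qquad d(y^*,\Pi)\geq\nu[\beta(\cdot,y^*)].
\end{gathered}
\end{equation}
The identity is seen by taking $y$ and $y^*$ as first vectors of bases over the valuation ring. The coefficients of $\beta(y,\cdot)$ are linear forms in $y$ over $K_\Pi$, and one of them is normalized. This gives the inequalities when $\nu$ is nontrivial on $K_\Pi$. Otherwise all the terms are zero.

Consider the square $Q_i$. Let $q_s$ be the value $\nu[\,\cdot\,]$ of the linear form in $x_s$ obtained by substituting the values at the other three vertices. We abbreviate $\nu[H_i(a_i,a_{i+1})]$ to $\nu[H_i]$, and similarly for the other biquadratics. By Lemma~\ref{finite}(a) and \eqref{bilinear},
\[
\nu[h_i^L]=q_2+q_4,\qquad\nu[h_i^T]=q_1+q_2.
\]
Let $\Pi_i$ be the half-plane of the columns up to $i$, and let $\Pi_i^*$ be its complement. By \eqref{bilinear}, $d(a_{i+1},\Pi_i)\geq q_2$ and $d(b_{i+1},\Pi_i)\geq q_4$. By Theorem~\ref{smt}, the integrals of the two left sides add up to at most $4$. On the other hand,
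\[
\int\nu[h_i^L]\,d\mu=\int\big(\nu(h_i^L(b_i,a_i))+2\nu^-(b_i)+2\nu^-(a_i)\big)\,d\mu=4.
\]
So there is equality. Arguing in the same way from the right, we find that for almost every $\nu$ and all $i$,
\begin{equation}\label{equality}
\begin{aligned}
d(a_{i+1},\Pi_i)&=q_2, & d(b_{i+1},\Pi_i)&=q_4,\\
d(a_i,\Pi_i^*)&=q_1, & d(b_i,\Pi_i^*)&=q_3.
\end{aligned}
\end{equation}

\begin{lemma}\label{isolated}
If $\nu$ satisfies \eqref{equality} and $\nu(g_i)>0$, then $\nu[H_l]=0$ for all $l\neq i$.
\end{lemma}

\begin{proof}
The assumption means that $\nu[H_i]>\nu[h_i^T]$. Since $H_i$ is nondegenerate, $H_i(a_i,\cdot)$ is a normalized quadratic form when $a_i$ is normalized. So, if $\nu$ is nontrivial on $K_{\Pi_i}$, then $\nu[H_i]\leq2d(a_{i+1},\Pi_i)=2q_2$. Likewise $\nu[H_i]\leq2q_1$ if $\nu$ is nontrivial on $K_{\Pi_i^*}$. These cannot both hold, because $\nu[H_i]>q_1+q_2$. By symmetry we may assume that $\nu$ is trivial on $K_{\Pi_i}$. Then $\nu[H_l]=0$ for $l<i$.

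Extend $\nu$ to $\bar K$, and denote residues by bars. The point $(\bar b_i,\bar a_i)$ is generic over $k_0$. So $(\bar a_i,\bar a_{i+1})$ lies on a component $\Gamma$ of $H_i$ and on no other irreducible curve over $\bar k_0$. If $\Gamma$ were also a component of $h_i^T$, Lemma~\ref{finite}(b) would give $\nu[H_i]=\nu[h_i^T]$. Hence $h_i^T(\bar a_i,\bar a_{i+1})\neq0$, and $\bar b_{i+1}$ is a M\"obius function of $\bar b_i$ over $\bar k_0(\bar a_i,\bar a_{i+1})$. It follows that $(\bar b_{i+1},\bar a_{i+1})$ is generic.

Now let $l>i$, and suppose that $(\bar b_l,\bar a_l)$ is generic. Then $\nu[h_l^L]=0$, and so $d(b_{l+1},\Pi_l)=0$ by \eqref{equality}. The valuation $\nu$ is nontrivial on $K_{\Pi_l}$, because $\nu[H_i]>0$. Hence $\bar b_{l+1}$ is transcendental over the residue field of $K_{\Pi_l}$. By Lemma~\ref{step}, $\nu[H_l]=0$ and $(\bar b_{l+1},\bar a_{l+1})$ is generic. The lemma follows by induction.
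\end{proof}

Finally, let $\Pi$ be the half-plane consisting of the row $a_i$ and the rows below it. By \eqref{riccati}, $y_{W+1}=Sy_1$, where $S=M_W\cdots M_1$. Let $D$ be the valuation of $\det S$ after $S$ has been normalized. If $\nu(g_i)>0$ for some $1\leq i\leq W$, then by Lemma~\ref{isolated} all the other factors of $S$ have invertible reduction. In that case $D=\nu[H_i]\geq\nu(g_i)$, and $\nu(g_l)\leq0$ for $l\neq i$. Together with \eqref{bilinear}, this gives
\[
\sum_{i=1}^W\nu^+(g_i)\leq D\leq d(y_1,\Pi)+d(y_{W+1},\Pi)
\]
almost everywhere. By \eqref{mass} and Theorem~\ref{smt}, $W\eta\leq4$ for every $W$. This contradiction proves Theorem~\ref{match}. \qed

\section{Proof of Theorem \ref{abs}}\label{abssec}

We let $SL_2(\C)$ act on forms in each variable separately. Biquadratics and their discriminants are covariant under this action. We use the following facts from \cite[Sections~4 and~5]{ABS09}.

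After multiplying $Q$ by a constant, the discriminant at a given vertex can be brought to one of the forms
\[
r(x)=(x^2-1)(\varkappa^2x^2-1),\qquad x^2-\delta,\qquad x,\qquad\delta,
\]
which belong to Q4, Q3, Q2 and Q1 respectively. For each $r$ there is a family of symmetric \textit{normal} biquadratics $h_\alpha$, closed under change of sign, with discriminant $r$ in both variables. Every nondegenerate $h(x,y)$ with discriminant $r(x)$ becomes normal after an $SL_2$ change of $y$. The polynomial $Q_{\alpha,\beta}$ has
\[
h^B=h^T=\varrho h_\alpha,\qquad h^L=h^R=-\varrho h_\beta,
\]
with a constant $\varrho\neq0$, except when $h_\beta$ arises from $h_\alpha$ by an $SL_2$ change of $y$.

\begin{lemma}\label{corner}
Let $Q$ be of type Q, with $h^B=h_\alpha$ and $h^L=-h_\beta$. Then an $SL_2$ change of $x_4$ turns $Q$ into a multiple of $Q_{\alpha,\beta}$. After this change $h^T=h_\alpha$ and $h^R=-h_\beta$.
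\end{lemma}

\begin{proof}
Write $Q=U+Vx_4$. For fixed $x_1$, the level curves of $U/V$ are given by
\begin{equation}\label{level}
h^L(x_1,x_3)\,dx_2+h^B(x_1,x_2)\,dx_3=0.
\end{equation}
In the exceptional case we could change $x_3$ so that $h^L=-h^B$. Then $x_2=x_3$ would be a level curve for every $x_1$. The map $(x_1,x_4)\mapsto Q(x_1,\cdot,\cdot,x_4)$ would contract a curve to the form $x_2-x_3$, contrary to Lemma~\ref{finite}(a).

So $Q_{\alpha,\beta}=U^*+V^*x_4$ is of type Q, and $U^*/V^*$ has the same level curves \eqref{level}. Both quotients have degree one in $x_2$, so they are related by a M\"obius transformation over $\C(x_1)$. Thus $(U,V)N(x_1)=c(x_1)(U^*,V^*)$, where $N$ is a matrix of binary forms without a common zero and $c$ is a form of the same degree. At a zero $p$ of $c$, the forms $U$ and $V$ would be linearly dependent. Then $Q(p,\cdot,\cdot,q)\equiv0$ for some $q$, again contrary to Lemma~\ref{finite}(a). Hence $N$ is constant. The last assertion holds because $h^B$ and $h^L$ have not changed.
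\end{proof}

By Theorem~\ref{match}, \eqref{matching} holds with constants $\lambda_1,\lambda_2\neq0$. On the square with lower left corner $(i,j)$, multiply $Q$ by $\lambda_1^{i/2}\lambda_2^{j/2}$. The two squares adjacent to an edge then give it exactly the same biquadratic. Consequently the four edges at a vertex give it the same discriminant.

Multiply all the polynomials by one constant, and change the variable at the origin, so that the discriminant there is one of the forms $r$. Moving outwards along the axes, change one variable at a time so that the horizontal edges carry normal biquadratics $h_{\alpha_i}$ and the vertical edges carry $-h_{\beta_j}$. Now fill in the first quadrant square by square, using Lemma~\ref{corner}. The square $(i,j)$ receives the polynomial $Q_{\alpha_i,\beta_j}$, up to a constant factor, and passes the same biquadratics on to its neighbours. The other quadrants are treated in the same way, since $Q_{\alpha,\beta}$ is invariant under the horizontal and vertical reflections of the square. \qed

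\section{Proof of Theorem \ref{example}}\label{exsec}

Choose $p,q\notin\{0,\pm1\}$ with $\alpha(p^2-1)=\beta(q^2-1)$; then $p\neq\pm q$. Choose distinct numbers $l_1,l_2,\ldots$ in a compact subinterval of $(0,1)$ which avoids $\pm p$ and $\pm q$. Put
\begin{gather*}
X(l)=\frac{p-l}{p+l},\qquad Y(l)=\frac{q-l}{q+l},\qquad\gamma_k=\Big(\frac{1+l_k}{1-l_k}\Big)^2,\\
\psi=\Big(\frac{p+1}{p-1}\Big)^{z_1}\Big(\frac{q+1}{q-1}\Big)^{z_2},\qquad
f(\phi)=\sum_J(-1)^{|J|}\prod_{k\in J}\phi_k\prod_{\substack{k,k'\in J\\k<k'}}\Big(\frac{l_k-l_{k'}}{l_k+l_{k'}}\Big)^2,
\end{gather*}
where $J$ runs over the finite sets of positive integers. Suppose that $\sigma_1\phi_k=X(l_k)\phi_k$ and $\sigma_2\phi_k=Y(l_k)\phi_k$. If only finitely many $\phi_k$ are nonzero, then
\begin{equation}\label{soliton}
w=\psi\,\frac{f(\gamma_1\phi_1,\gamma_2\phi_2,\ldots)}{f(\phi_1,\phi_2,\ldots)}
\end{equation}
solves the cross-ratio equation. This is the soliton formula of Atkinson and Nijhoff \cite[(5.11)--(5.14)]{AN} with $a=1$ and $\delta=0$, multiplied by $(-1)^{z_1+z_2}$. The series $f$ is majorized by $\prod(1+|\phi_k|)$. So \eqref{soliton} is still a solution when $\sum|\phi_k|$ converges locally uniformly and the denominator is not identically zero.

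Let $n_s=n_0^{2^s}$ with a large integer $n_0$, and let $s\mapsto k(s)$ take each positive integer value infinitely often. Define
\[
\phi_k(z)=X(l_k)^{z_1}Y(l_k)^{z_2}\sum_{s:\,k(s)=k}\exp(2\pi in_sz_1-n_s^2),
\]
using principal branches. The factor in front of the sum lies between $e^{-C|z|}$ and $e^{C|z|}$, with $C$ independent of $k$. If $n_0$ is large, then $\sum|\phi_k|\to0$ as $\operatorname{Im}z_1\to+\infty$ with $\operatorname{Re}z_1$ and $z_2$ bounded. In particular $f\not\equiv0$.

On $|z|\leq r$, the terms with $n_s>C'r$ contribute $O(1)$ to $\sum_k\log(1+\gamma_k|\phi_k|)$, for a suitable constant $C'$. Each of the other terms contributes $O(n_sr)$. Hence $T(r,w)=O(r^2)$.

Fix $k$. Let $A_k$ be the union of the intervals $[n_s,2n_s]$ with $k(s)=k$; it has positive upper density. For large $r\in A_k$, the term of index $s$ gives $T(r,\phi_k)\geq cr^2$ with $c>0$, while all the other $\phi_{k'}$ together contribute only $O(n_{s-1}r)=o(r^2)$. Since $f$ is affine in $\phi_k$, we can write $w_{i,j}=R_{i,j}(\phi_k)$, where $R_{i,j}$ is a fractional linear function whose coefficients have characteristic $o(r^2)$ on $A_k$.

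Suppose that a nonzero polynomial $P$ over $\cS(w)$ vanishes at a finite set of axis values, and take $P$ of least degree. Its coefficients have characteristic $o(r^2)$ along a sequence in $A_k$. So $\phi_k$ is transcendental over the field generated by the coefficients of $P$ and of the $R_{i,j}$. The relation therefore remains true with $\phi_k$ replaced by a variable, and differentiation gives
\begin{equation}\label{linear}
\sum_{(i,j)}\frac{\partial P}{\partial w_{i,j}}\,R_{i,j}'(\phi_k)=0\qquad\text{for every }k.
\end{equation}
As $\operatorname{Im}z_1\to+\infty$, the quotient $R_{i,j}'(\phi_k)/\psi_{i,j}$ tends to $(1-\gamma_k)X(l_k)^iY(l_k)^j$. The rational functions $X^i$ ($i\in\Z$) and $Y^j$ ($j\neq0$) are linearly independent, as one sees from their poles. So the linear system \eqref{linear} has a nonzero maximal minor. All the partial derivatives of $P$ therefore vanish at the axis values, which contradicts the minimality of $P$. Hence $w$ is nondegenerate. \qed

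\end{document}
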